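\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\Fl}{{\cal F}\!\ell}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\Po}{{\cal P}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{The cohomological dimension of period domains over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We determine the coherent cohomological dimension of the period domains of all
reductive groups over finite fields. It is the dimension minus the rank. The
upper bound extends to constructible coefficients, and to arbitrary projective
varieties with a group action in place of flag varieties.

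Let $k$ be a finite field of characteristic $p$ with algebraic closure $K$. All
varieties are taken over $K$. For a variety $X$ let $\cd(X)$ be the largest
integer $i$ such that $H^i(X,M)\neq 0$ for some quasi-coherent sheaf $M$. By
Serre's criterion, $\cd(X)=0$ exactly when $X$ is affine.

Consider a connected reductive group $G$ over $k$ and a cocharacter $\nu$ of
$G_K$, with parabolic subgroup $P(\nu)$. Put
$$\Fl=G_K/P(\nu),\qquad d=\dim \Fl .$$
The choice of an invariant inner product attaches to $\nu$ an ample homogeneous
line bundle $L$ on $\Fl$. Let $\mu(x,\lambda)$ be Mumford's numerical function
for $L$. The {\it period domain} $\Fl^{ss}$ is the open subvariety of those
$x\in\Fl$ for which $\mu(x,\lambda)\geq 0$ for every one-parameter subgroup
$\lambda$ of $G_{der}$ defined over $k$. By a theorem of Totaro this agrees with
Rapoport's definition through semistable filtrations (\cite{R}, \cite{T},
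\cite{O} Theorem 2.1). Finally, let $r$ be the sum of the $k$-ranks of those
$k$-simple factors of $G_{ad}$ in which $\nu$ has non-trivial image.

\begin{Theorem}\label{main}
We have
$$\cd(\Fl^{ss})=d-r .$$
More precisely, $H^i(\Fl^{ss},M)=0$ for every quasi-coherent sheaf $M$ and every
$i>d-r$, while $H^{d-r}(\Fl^{ss},\omega)\neq 0$ for the canonical bundle $\omega$.
\end{Theorem}

For example, let $0<m<n$. The $m$-dimensional subspaces $W\subset K^n$ with
$$n\cdot \dim (W\cap U_K)\leq m\cdot\dim U\qquad\mbox{for all subspaces } U\subset k^n$$
form a period domain. Its cohomological dimension is $(m-1)(n-m-1)$. For $m=1$ it
is Drinfeld's affine half-space.

The vanishing in Theorem \ref{main} is a special case of the following result.

\begin{Theorem}\label{general}
Let $G$ be a connected semisimple group over $k$ of $k$-rank $r$. Let $Z$ be an
irreducible projective $G_K$-variety of dimension $d$ with an ample linearised
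line bundle, and suppose that a maximal $k$-split torus acts on $Z$ with finite
kernel. Let $X\subset Z$ be the open set of points $x$ with $\mu(x,\lambda)\geq0$
for all one-parameter subgroups $\lambda$ defined over $k$.

Let $F$ be an abelian \'etale sheaf on $Z$ and $a$ an integer such that
$H^i(V,F)=0$ for all affine open $V\subset Z$ and all $i>a$. Then
$$H^i(X,F)=0\qquad\mbox{for } i>a+d-r .$$
\end{Theorem}

Thus $X$ obeys the vanishing theorems of a variety covered by $d-r+1$ affine open
sets. We do not construct such a covering, and we do not know whether one exists.
For period domains, Theorem \ref{main} shows that fewer sets cannot suffice.

\begin{Corollary}\label{etale}
Let $\ell\neq p$ be a prime and $F$ a constructible $\mathbb F_\ell$-sheaf on
$\Fl^{ss}$ with support of dimension $m$. Then $H^i(\Fl^{ss},F)=0$ for
$i>m+d-r$. The \'etale $\ell$-cohomological dimension of $\Fl^{ss}$ is $2d-r$.
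\end{Corollary}

\begin{Corollary}\label{formal}
(i) Complete subvarieties of $\Fl^{ss}$ have dimension at most $d-r$.

\noindent (ii) Let $\widehat{\Fl}$ be the formal completion of $\Fl$ along the
unstable locus. For every vector bundle $E$ on $\Fl$ the restriction map
$H^i(\Fl,E)\to H^i(\widehat{\Fl},\widehat E)$ is bijective for $i\leq r-2$ and
injective for $i=r-1$.
\end{Corollary}

For constant $\ell$-adic coefficients the cohomology of $\Fl^{ss}$ was computed
by Orlik \cite{O}. In particular, $H^i_c(\Fl^{ss},\mathbb Q_\ell)$ vanishes for
$i<r$ and is the Steinberg representation for $i=r$. Up to Poincar\'e duality,
Corollary \ref{etale} extends this vanishing to all constructible sheaves. Orlik
and Rapoport \cite{OR} used the non-vanishing to single out the Drinfeld spaces
as essentially the only affine period domains; see also \cite{DOR}. This is the
case $d=r$ of Theorem \ref{main}. To our knowledge $\cd(\Fl^{ss})$ was not known
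beyond this case and the cases that are elementary or reduce at once to it. Over
$p$-adic fields, the cohomology of certain line bundles on period domains in full
flag varieties has been studied by Spenke \cite{Sp}. Our formula has the same
shape as Atyam's conjecture $\cd({\cal A}_g)=\frac{g(g+1)}2-g$ for the moduli
space of abelian varieties (\cite{At}, see also \cite{Fa}).

The directions which destabilise a given point form a convex subset of the
building of $G$. This observation of Mumford was turned into acyclic complexes by
Van den Bergh \cite{V} for null cones and by Orlik \cite{O}, with an argument
credited there to Totaro, for period domains. We use the same principle. Orlik's
complex is indexed by the faces of the building and has a term carrying the
cohomology of all of $\Fl$. For general coefficients this term reaches degree
$d$, and the cancellation needed for Theorem \ref{main} is not visible. The new
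point is to index the resolution by the convex cones which contain a fixed
chamber and lie in an apartment. A cone with $f$ facets gives an open set covered
by $d-r+f+1$ affines (\S2). It enters the resolution only in degree $f$ (\S3).
The two occurrences of $f$ cancel (\S4).

\section{Semistability with respect to a cone}

In this section and the next we work in the setting of Theorem \ref{general},
with $r\geq1$. After raising the line bundle $L$ to a power we have an
equivariant embedding $Z\subset\mathbb P(V)$, where $V=H^0(Z,L)^*$. Let $S$ be a
maximal $k$-split torus and let $x\in Z$ be represented by $v=\sum_\chi v_\chi$,
decomposed into weight vectors for $S$. Denote by
$\Pi(x)\subset X^*(S)_{\mathbb R}$ the convex hull of the $\chi$ with
$v_\chi\neq0$. Then
\begin{equation}\label{mu}
\mu(x,\xi)=-\min_{\chi\in\Pi(x)}\langle\chi,\xi\rangle
\end{equation}
for $\xi\in X_*(S)$, and we use this formula to define $\mu(x,\xi)$ for all
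$\xi\in X_*(S)_{\mathbb R}$.

Let $\B$ be the cone over the spherical building of $G$ over $k$ (\cite{CLT}).
It is glued from the {\it apartments} $X_*(S)_{\mathbb R}$, where $S$ runs over
the maximal $k$-split tori, by identifying $\xi$ with $g\xi g^{-1}$ for
$g\in P(\xi)(k)$. The root hyperplanes, or {\it walls}, cut $\B$ into finitely
many closed cones, its {\it faces}. The faces of dimension $r$ and $r-1$ are the
{\it chambers} and the {\it panels}. A {\it subfan} is a union of faces. We use
the following standard facts (\cite{AB} Chapters 4 and 12).

\begin{itemize}
\item[(B1)] Any two faces lie in a common apartment. The space $\B$ is CAT(0),
and its geodesic segments are the line segments in the apartments. Hence
non-empty convex subsets of $\B$ are contractible.
\item[(B2)] Between two apartments with a common chamber there is a linear
isomorphism which respects faces and fixes their intersection pointwise.
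\item[(B3)] If a chamber has a panel in the wall bounding a half-apartment $H$,
then some apartment contains both $H$ and this chamber (\cite{AB} Lemma 4.118).
\end{itemize}

For a one-parameter subgroup $\lambda$ and $g\in P(\lambda)(K)$ one has
\begin{equation}\label{inv}
\mu(gx,\lambda)=\mu(x,g^{-1}\lambda g)=\mu(x,\lambda)
\end{equation}
(\cite{M} Proposition 2.7). So $\mu(x,\cdot)$ is a well-defined function on $\B$.
By (\ref{mu}) it is homogeneous, piecewise linear and convex on every apartment.
By (B1) it is therefore convex on $\B$. For a subfan $D\subset\B$ we put
$$X_D=\{x\in Z;\ \mu(x,\xi)\geq0\mbox{ for all }\xi\in D\}.$$
Rational points are dense in every face, so $X_\B=X$. Moreover $X_{\{0\}}=Z$,
and $D\subset D'$ implies $X_{D'}\subset X_D$.

\begin{Lemma}\label{cover}
Let $\beta_1,\dots,\beta_f$ be roots of $S$, where $f\geq0$, and let
$$D=\{\xi\in X_*(S)_{\mathbb R};\ \langle\beta_i,\xi\rangle\geq0\mbox{ for } i=1,\dots,f\}.$$
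Then $X_D$ is a union of at most $d-r+f+1$ affine open subsets of $Z$.
\end{Lemma}

\proof Let $D^\circ=-\sum_i\mathbb R_{\geq0}\,\beta_i$ be the polar cone of $D$.
By (\ref{mu}) and the separation theorem, $x\in X_D$ if and only if $\Pi(x)$
meets $D^\circ$. Let $S'\subset S$ be the largest subtorus on which all $\beta_i$
are trivial. Then $\dim S'\geq r-f$, and the characters lying in $D^\circ$ are
trivial on $S'$.

Fix coordinates on $V$ with respect to a basis of weight vectors, and let
$x\in X_D$. Since $\Pi(x)$ and $D^\circ$ are rational, there are integers
$n_\chi\geq0$, not all zero, with $\sum n_\chi\chi\in D^\circ$ and with $n_\chi=0$
whenever $v_\chi=0$. For each $\chi$ with $n_\chi>0$ choose a coordinate on the
$\chi$-weight space which does not vanish at $x$, and raise it to the power
$n_\chi$. The product $s$ of these powers is an $S'$-invariant section of a power
of $L$. The open set $Z_s=\{s\neq0\}$ contains $x$. For every $y\in Z_s$ the
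polytope $\Pi(y)$ contains $\sum n_\chi\chi/\sum n_\chi$, so that
$Z_s\subset X_D$.

It follows that $X_D$ is open, and we may assume that it is non-empty. We can
write $X_D=Z_{s_0}\cup\dots\cup Z_{s_N}$ with $S'$-invariant sections $s_i$ of one
and the same power of $L$. These define a morphism $\varphi:X_D\to\mathbb P^N$
which is constant on $S'$-orbits.

No coordinate vanishes at a general point of $Z$. An element of $S$ fixing such a
point acts on $V$ by a scalar, hence trivially on $Z$. By hypothesis there are
only finitely many such elements. So the general $S'$-orbit has dimension
$\dim S'$, and the closure of $\varphi(X_D)$ has dimension
$e\leq d-\dim S'\leq d-r+f$. Choose $e+1$ linear forms without a common zero on
this closure. They give linear combinations $t_0,\dots,t_e$ of the $s_i$ with
$X_D=Z_{t_0}\cup\dots\cup Z_{t_e}$. Each $Z_{t_j}$ is affine because $L$ is
ample. \qed

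Since there are only finitely many apartments, the case $f=0$ shows in particular
that $X$ is open.

\section{The resolution}

We call a set $\Po$ of subfans of $\B$ a {\it convex covering} if it is closed
under intersection, its union is $\B$, and each member is a convex subset of some
apartment, defined there by finitely many inequalities
$\langle\beta,\cdot\rangle\geq0$ with roots $\beta$. We order $\Po$ by inclusion
and write $|\Po|$ for its order complex. As $\Po$ has a least element, $|\Po|$ is
contractible. The set of all faces is an example. For $x\in Z$ put
$$\Po_x=\{D\in\Po;\ x\notin X_D\}.$$
This subset of $\Po$ is closed upwards, and it is empty if and only if $x\in X$.

\begin{Lemma}\label{contractible}
If $x\notin X$, then $|\Po_x|$ is contractible.
\end{Lemma}

\proof For $\xi\in\B$ let $\|\xi\|$ be the maximum of $|\langle\beta,\xi\rangle|$
over the roots $\beta$ of an apartment containing $\xi$. This function is convex
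and piecewise linear. Therefore
$$C=\{\xi\in\B;\ \mu(x,\xi)\leq-1,\ \|\xi\|\leq R\}$$
is a compact convex polyhedron. We take $R$ so large that $C$ meets every member
of $\Po_x$. It meets no other member of $\Po$. The sets $D\cap C$ with
$D\in\Po_x$ are subpolyhedra covering $C$. All their non-empty intersections are
convex, hence contractible. By the nerve theorem (\cite{Bj} Theorem 10.6) the
nerve of this covering is homotopy equivalent to $C$, so it is contractible.

Send a simplex $\{D_0,\dots,D_n\}$ of the nerve to $D_0\cap\dots\cap D_n\in\Po_x$.
This map reverses the order. The preimage of $\{D';\,D'\supset D\}$ is the full
simplex on the members of $\Po$ which contain $D$. By Quillen's fibre lemma
(\cite{Q} Proposition 1.6) the map is a homotopy equivalence. \qed

For an open set $U\subset Z$ let $\mathbb Z_U$ be the constant sheaf on $U$,
extended by zero to the \'etale site of $Z$. Define
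$${\cal K}^n(\Po)=\bigoplus_{D_0\subsetneq\dots\subsetneq D_n}\mathbb Z_{X_{D_0}},$$
where the sum runs over the chains in $\Po$. If a chain is enlarged, its least
element can only shrink, and the corresponding open set can only grow. Hence
${\cal K}^\bullet(\Po)$ is a subcomplex of the constant complex
$\mathbb Z_Z\otimes C^\bullet(|\Po|)$ of simplicial cochains. It receives the
diagonal map $\mathbb Z_X\to{\cal K}^0(\Po)$.

\begin{Proposition}\label{resolution}
(i) The map $\mathbb Z_X\to{\cal K}^\bullet(\Po)$ is a quasi-isomorphism.

\noindent (ii) The complex ${\cal K}^\bullet(\Po)$ has a finite filtration by
subcomplexes whose graded pieces are
$$\mathbb Z_{X_D}\otimes C^\bullet(|\Po_{\geq D}|,|\Po_{>D}|),\qquad D\in\Po.$$
\end{Proposition}

\proof (i) It suffices to look at the stalks at closed points $x$. A chain lies in
$\Po_x$ if and only if its least element does. So the stalk of
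${\cal K}^\bullet(\Po)$ is the relative cochain complex $C^\bullet(|\Po|,|\Po_x|)$.
For $x\in X$ we have $\Po_x=\emptyset$, and this complex is a resolution of
$\mathbb Z$. For $x\notin X$ it is acyclic by Lemma \ref{contractible}.

(ii) Number the members of $\Po$ in a way compatible with inclusion. The chains
whose least element has number at most $n$ span a subcomplex. The successive
quotients are indexed by the chains with a given least element $D$. These are the
simplices of $|\Po_{\geq D}|$ not contained in $|\Po_{>D}|$. \qed

We now choose the covering. Fix a chamber $c$, and let $\D$ be the set of all
convex subfans which contain $c$ and lie in some apartment. Let $D\in\D$, and let
$A\supset D$ be an apartment. Then $D$ is a polyhedral cone of dimension $r$ in
$A$, and each of its facets is a union of panels. So $D$ is the intersection of
$f(D)$ half-apartments of $A$, where $f(D)$ is the number of facets. By (B2) this
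number does not depend on $A$. It is zero exactly when $D=A$. The set $\D$ is
closed under intersection and covers $\B$ by (B1). Thus it is a convex covering.

\begin{Proposition}\label{join}
For $D\in\D$, the complex $|\D_{>D}|$ is homotopy equivalent to the join of
$f(D)$ non-empty finite sets. Consequently the cohomology of
$C^\bullet(|\D_{\geq D}|,|\D_{>D}|)$ is free of finite rank and concentrated in
degree $f(D)$.
\end{Proposition}

\proof If $f=f(D)$ is zero, then $\D_{>D}$ is empty and there is nothing to
prove. Let $f\geq1$. For $i=1,\dots,f$ choose a panel $p_i$ in the $i$-th facet
of $D$. Exactly one chamber $c_i$ of $D$ contains $p_i$. Let $E_i$ be the set of
the other chambers of $\B$ containing $p_i$. Every apartment $A\supset D$ contains
exactly one element $e_i(A)$ of $E_i$. We write $H_i(A)$ for the half-apartment of
$A$ which contains $D$ and has $p_i$ in its wall. By (B2) these are $f$ distinct
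half-apartments with intersection $D$. For $D'\in\D_{>D}$ put
$$\psi(D')=\{(i,e);\ e\in E_i,\ e\subset D'\}.$$

We first check that $\psi(D')$ is a non-empty simplex of the join
$E_1*\dots*E_f$. Choose an apartment $A\supset D'$. For each $i$ the only possible
element of $\psi(D')$ with first entry $i$ is $(i,e_i(A))$. Take
$\xi\in D'\setminus D$. Then $\xi\notin H_i(A)$ for some $i$. The segment from a
relative interior point of $p_i$ to $\xi$ lies in $D'$, and it begins by entering
the interior of $e_i(A)$. As $D'$ is a subfan, it contains $e_i(A)$.

Next we show that every tuple in $E_1\times\dots\times E_f$ is of the form
$(e_1(A),\dots,e_f(A))$. It is enough to change one entry at a time. Let
$A\supset D$ be an apartment and let $e\in E_i$. By (B3) there is an apartment
$A'$ containing $H_i(A)$ and $e$. Then $D\subset A'$ and $e_i(A')=e$. For
$j\neq i$, the only wall of $A$ separating $e_j(A)$ from $c_j$ is the wall through
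$p_j$. Hence $e_j(A)\subset H_i(A)$, and so $e_j(A')=e_j(A)$.

Now let $\tau$ be a non-empty simplex of the join. By the last paragraph the set
$$\{D'\in\D_{>D};\ \psi(D')\supset\tau\}$$
is non-empty. It is closed under intersection, so it has a least element and is
contractible. By Quillen's fibre lemma $\psi$ is a homotopy equivalence.

The reduced cohomology of the join is free of rank $\prod_i(\#E_i-1)$ and sits in
degree $f-1$. Since $|\D_{\geq D}|$ is a cone, the last assertion follows. \qed

\section{The proofs of the main results}

\noindent{\bf Proof of Theorem \ref{general}: } If $r=0$, then $X=Z$ is covered
by $d+1$ affine open sets, and the Mayer--Vietoris sequence gives the claim. Let
$r\geq1$. We apply Proposition \ref{resolution} to the covering $\D$. Together
with Proposition \ref{join} it shows that, in the derived category,
$\mathbb Z_X$ is a successive extension of finitely many objects of the form
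$$\mathbb Z_{X_D}[-f(D)],\qquad D\in\D .$$
We have $H^i(X,F)={\rm Ext}^i(\mathbb Z_X,F)$ and
$${\rm Ext}^i(\mathbb Z_{X_D}[-f(D)],F)=H^{i+f(D)}(X_D,F).$$
By Lemma \ref{cover}, $X_D$ is a union of at most $d-r+f(D)+1$ affine open sets.
Their intersections are affine as well. So the Mayer--Vietoris sequence gives
$$H^n(X_D,F)=0\qquad\mbox{for } n>a+d-r+f(D).$$
For $i>a+d-r$ all the above Ext groups therefore vanish, and so does $H^i(X,F)$.
\qed

We return to period domains. The action on $\Fl$ factors through $G_{ad}$, and a
power of $L$ is linearised for this group. A $k$-simple factor in which $\nu$ is
trivial acts trivially on $\Fl$ and on that line bundle. It can be discarded
without changing $\Fl^{ss}$. So we may assume that $G$ is adjoint of $k$-rank $r$,
and that $\nu$ is non-trivial in each $k$-simple factor. If $G$ is trivial, then
$\Fl$ is a point. Otherwise $r\geq1$, because $G$ is quasi-split.

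A maximal $k$-split torus of a $k$-simple adjoint group embeds into each of its
geometric simple factors. At least one of these factors acts faithfully on the
points of $\Fl$. Thus a maximal $k$-split torus of $G$ acts with finite kernel,
and the preceding results apply to $Z=\Fl$ and $X=\Fl^{ss}$.

For the lower bound we need cohomology with coefficients in $\mathbb F_p$. The
computation is the analogue of the one in \cite{O}, and it is simpler here.

\begin{Proposition}\label{modp}
We have $H^r_c(\Fl^{ss},\mathbb F_p)\neq0$.
\end{Proposition}

\proof The Artin--Schreier sequence gives
$R\Gamma(\mathbb P^n,\mathbb F_p)=\mathbb F_p$ for all $n$. Hence
$R\Gamma_c(\mathbb A^n,\mathbb F_p)=0$ for $n>0$. The orbits of a Borel subgroup
on $\Fl$ are affine spaces, and exactly one of them is a point. It follows that
$R\Gamma(\Fl,\mathbb F_p)=\mathbb F_p$.

Let $\sigma\neq\{0\}$ be a face of $\B$. We claim that
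$R\Gamma_c(X_\sigma,\mathbb F_p)=0$. Choose a chamber containing $\sigma$, and let
$B$ be the corresponding Borel subgroup. By (\ref{inv}) the open set $X_\sigma$ is
$B$-stable. Let $\lambda\in\sigma$ be a non-trivial one-parameter subgroup. It acts
non-trivially on $V$, and with determinant one since $G$ is semisimple. So its
largest weight on $V$ is positive. For general $x\in\Fl$ the point
$y=\lim_{t\to\infty}\lambda(t)x$ is represented by a vector of this weight, whence
$\mu(y,\lambda)<0$. Thus $\Fl\setminus X_\sigma$ is a non-empty closed $B$-stable
set, and it contains the $B$-fixed point. Therefore $X_\sigma$ is a union of
$B$-orbits of positive dimension, which proves the claim.

Now apply Proposition \ref{resolution} to the covering $\Po$ by all faces. The
stalks involved are free, so we may tensor with $\mathbb F_p$ and then take
cohomology. Only the graded piece belonging to the face $\{0\}$ contributes, and
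we obtain
$$H^i_c(\Fl^{ss},\mathbb F_p)=H^i(|\Po|,|\Po_{>\{0\}}|;\mathbb F_p)
=\widetilde H^{i-1}(|\Po_{>\{0\}}|;\mathbb F_p).$$
The complex $|\Po_{>\{0\}}|$ is the barycentric subdivision of the Tits building.
By the Solomon--Tits theorem it is homotopy equivalent to a non-empty wedge of
spheres of dimension $r-1$. \qed

\noindent{\bf Proof of Theorem \ref{main}: } Let $j:\Fl^{ss}\to\Fl$ be the
inclusion, and let $M$ be quasi-coherent on $\Fl^{ss}$. Then $j_*M$ is
quasi-coherent, and its \'etale and Zariski cohomology groups agree. Theorem
\ref{general} with $F=j_*M$ and $a=0$ gives the vanishing for $i>d-r$.

For the non-vanishing we use Frobenius in the manner of Hartshorne and Speiser
\cite{HS}. Let $I\subset{\cal O}_{\Fl}$ be the ideal of the reduced complement $Y$
of $\Fl^{ss}$, and let $\Phi$ be the $p$-th power map. Comparing the
Artin--Schreier sequences of $\Fl$ and $Y$, we get an exact sequence of \'etale
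sheaves
$$0\longrightarrow j_!\mathbb F_p\longrightarrow I
\stackrel{1-\Phi}{\longrightarrow} I\longrightarrow 0 .$$
The spaces $H^i(\Fl,I)$ have finite dimension over the algebraically closed field
$K$, and $\Phi$ is $p$-linear. So $1-\Phi$ is surjective on each of them. By
Proposition \ref{modp} there is a class $u\neq0$ in $H^r(\Fl,I)$ with $\Phi u=u$.
The map $\Phi^e:I\to I$ factors through the subsheaf $I^{p^e}$. Hence $u$ lies in
the image of
$$H^r(\Fl,I^n)\longrightarrow H^r(\Fl,I)$$
for every $n\geq1$.

By Serre duality, ${\rm Ext}^{d-r}(I^n,\omega)$ is the dual of $H^r(\Fl,I^n)$,
compatibly with the transition maps. Choose $w\in{\rm Ext}^{d-r}(I,\omega)$ with
$w(u)\neq0$. Then the image of $w$ in ${\rm Ext}^{d-r}(I^n,\omega)$ is non-zero
for every $n$. So $w$ defines a non-zero element of
$$\varinjlim_n\,{\rm Ext}^{d-r}(I^n,\omega)=H^{d-r}(\Fl^{ss},\omega).$$
The last equality follows by the five lemma from the formula
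$\varinjlim_n{\rm Ext}^i({\cal O}/I^n,\omega)=H^i_Y(\Fl,\omega)$
(\cite{G} Theorem 2.8). \qed

\noindent{\bf Proof of Corollary \ref{etale}: } The support of $j_!F$ has closure
of dimension $m$. By Artin's theorem (\cite{SGA4} XIV, \S3) the cohomology of this
sheaf on any affine open set vanishes in degrees greater than $m$. So Theorem
\ref{general} applies with $a=m$. In particular the $\ell$-cohomological dimension
is at most $2d-r$. On the other hand $H^r_c(\Fl^{ss},\mathbb Q_\ell)\neq0$ by
\cite{O} Corollary 1.2. Poincar\'e duality gives
$H^{2d-r}(\Fl^{ss},\mathbb Q_\ell)\neq0$, and hence
$H^{2d-r}(\Fl^{ss},\mathbb F_\ell)\neq0$. \qed

\noindent{\bf Proof of Corollary \ref{formal}: } A projective variety of dimension
$m$ carries a coherent sheaf with non-zero $H^m$. This gives (i). For (ii) we use
the following result (\cite{H} Chapter III, Theorem 3.4). Let $Y$ be closed in a
smooth projective variety $Z$ of dimension $d$, and suppose that
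$\cd(Z\setminus Y)<d-s$. Then for vector bundles on $Z$, restriction to the formal
completion along $Y$ is bijective on $H^i$ for $i<s$ and injective for $i=s$. By
Theorem \ref{main} we may take $s=r-1$. \qed

\end{document}
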